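# A short proof that kernels of quotient maps from $\ell_p(\Gamma)$ inherit separable complementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<p\le 1$. Cabello Sánchez, Castillo and Moreno proved that if a $p$-Banach space $X$ of density $\aleph_1$ has the separable complementation property (SCP), then the kernel of any quotient map $\ell_p(\Gamma)\to X$ is complemented in a space with the SCP. We give a half-page proof whose only non-elementary ingredient is the open mapping theorem. It needs no hypothesis on the density. Separate short arguments show that the kernel itself has the SCP, characterize the complemented subspaces of spaces with the SCP, and show that the kernel of a quotient map $\ell_1(\Gamma)\to\ell_\infty$ is not such a subspace.

## 1. Introduction

Throughout, $0<p\le1$ and scalars are real. A *$p$-Banach space* is a complete quasinormed space in which $\|x+y\|^p\le\|x\|^p+\|y\|^p$. Operators and projections are linear and bounded, and a subspace is *complemented* if it is the range of a projection.

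A space $X$ has the *separable complementation property* (SCP) if every separable subspace lies in a separable complemented subspace. It has the weaker *separable extension property* (SEP) of Figiel, Johnson and Pełczyński [3] if every separable subspace is fixed pointwise by an operator $X\to X$ with separable range.

### Previous results

The best previous result is due to Cabello Sánchez, Castillo and Moreno [1, Theorem 5.1]. It is the following theorem, under the additional hypothesis that $X$ has density character $\aleph_1$.

**Theorem A.** *Let $X$ be a $p$-Banach space with the SCP and let $Q:\ell_p(\Gamma)\to X$ be a surjective operator. Then $\ker Q$ is a complemented subspace of a $p$-Banach space with the SCP.*

The proof in [1], the only one we know of, follows the method of Castillo and Moreno [2] for the bounded approximation property. It builds an $\omega_1$-chain of complemented subspaces and a Hamel basis adapted to that chain. It then modifies $p$-linear maps on an increasing sequence of finite-dimensional subspaces and extends them to the closure, to prove that the universal space $\operatorname{co}^{(p)}(X)$ has the SCP. Pushouts and a diagonal principle lead back to $\ker Q$. The adapted Hamel basis is the reason for the restriction to $\aleph_1$.

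In the negative direction, [3] gives a subspace of $\ell_1^{**}$ without the SCP. Whether some $\ell_1(\Gamma)$ has such a subspace is a question of Plichko and Yost, recorded as open in [1].

### What is new

Our main contribution is the proof of Theorem A in Section 2. We add one coordinate to $\Gamma$ for each point of the unit ball of $X$. Projections of $X$ then lift to projections onto coordinate subspaces, and these preserve the kernel. None of the machinery listed above is needed. Since the density of $X$ plays no role, the proof also solves Problem 4 of [1].

Section 2 is complete in itself. The remaining sections prove three supplements.

**Theorem B.** *Under the hypotheses of Theorem A, $\ker Q$ itself has the SCP.*

**Theorem C.** *A $p$-Banach space has the SEP if and only if it is a complemented subspace of a $p$-Banach space with the SCP.*

**Theorem D.** *The kernel of every surjective operator $\ell_1(\Gamma)\to\ell_\infty$ fails the SEP, and hence the SCP. So does some closed subspace of $\ell_1(\omega_1)$.*

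Theorems B and C solve Problems 5 and 6 of [1]. Theorem D answers Problems 1 and 2, the questions of Plichko and Yost. It also shows that the SCP hypothesis cannot be dropped from Theorem A.

## 2. Proof of Theorem A

We write $B_X$ for the closed unit ball of $X$ and $e_i$ for the unit vectors of $\ell_p(I)$. For $J\subset I$ we regard $\ell_p(J)$ as a subspace of $\ell_p(I)$. Every separable subspace of $\ell_p(I)$ lies in $\ell_p(J)$ for some countable $J$.

We use the open mapping theorem, which holds for complete metrizable topological vector spaces, and two textbook facts about a $p$-Banach space $Y$.

**(a)** A bounded family $(y_i)_{i\in I}$ in $Y$ defines a unique operator $\ell_p(I)\to Y$ with $e_i\mapsto y_i$. Its norm is $\sup_i\|y_i\|$.

**(b)** If $D$ is dense in $B_Y$, the operator $\ell_p(D)\to Y$ with $e_d\mapsto d$ is onto. Indeed, given $y\in B_Y$, choose $d_0,d_1,\ldots\in D$ successively so that $\|y-\sum_{k<n}2^{-k}d_k\|\le2^{-n}$ for all $n$. Then $y$ is the image of $\sum_k2^{-k}e_{d_k}$.

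**Lemma 1.** *Let $X$ be a $p$-Banach space, let $q:\ell_p(\Delta)\to X$ be an operator, and let $J\subset\Delta$. If $q(\ell_p(J))$ is complemented in $X$, then $\ker q\cap\ell_p(J)$ is complemented in $\ker q$.*

*Proof.* Let $P$ be a projection of $X$ onto $q(\ell_p(J))$. By the open mapping theorem for $q:\ell_p(J)\to P(X)$, there is a bounded family $(v_\delta)_{\delta\in\Delta}$ in $\ell_p(J)$ with
$$qv_\delta=Pqe_\delta .$$
For $\delta\in J$ we take $v_\delta=e_\delta$, as we may because $P$ fixes $qe_\delta$. The operator $R$ defined by $Re_\delta=v_\delta$ is a projection of $\ell_p(\Delta)$ onto $\ell_p(J)$, and $qR=Pq$. Hence $R$ maps $\ker q$ into itself, and it restricts to a projection of $\ker q$ onto $\ker q\cap\ell_p(J)$. ∎

*Proof of Theorem A.* Let $\Delta$ be the disjoint union of $\Gamma$ and $B_X$. Extend $Q$ to $q:\ell_p(\Delta)\to X$ by setting $qe_x=x$ for $x\in B_X$, and put $Z=\ker q$. Since $q(\ell_p(\Gamma))=X$, Lemma 1 shows that $\ker Q=Z\cap\ell_p(\Gamma)$ is complemented in $Z$.

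To see that $Z$ has the SCP, let $E\subset Z$ be a separable subspace. Choose a countable $J\subset\Delta$ with $E\subset\ell_p(J)$, and a separable complemented subspace $Y$ of $X$ containing $q(\ell_p(J))$. Let $D$ be a countable dense subset of $B_Y$, regarded as a subset of $\Delta$. By (b),
$$q(\ell_p(J\cup D))=Y .$$
By Lemma 1, the separable space $Z\cap\ell_p(J\cup D)$, which contains $E$, is complemented in $Z$. ∎

## 3. The kernel itself has the SCP

For a given $E$, the preceding proof uses only countably many new coordinates. A nonseparable kernel can absorb them, by the following variant of a result of Ortyński [7] (see also [1, Section 4]). We include a proof.

**Lemma 2.** *Let $K$ be a nonseparable closed subspace of $\ell_p(\Gamma)$ and let $E\subset K$ be a separable subspace. Then $K$ is a topological direct sum $K_0\oplus H$ with $E\subset K_0$ and $H\simeq\ell_p$.*

*Proof.* Let $S$ be the set of coordinates at which every element of $E$ vanishes but some element of $K$ does not. This set is uncountable. For $\gamma\in S$ choose $x_\gamma\in K$ and a finite set $F_\gamma\subset\Gamma$ with
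$$x_\gamma(\gamma)=1,\qquad \|x_\gamma1_{\Gamma\setminus F_\gamma}\|\le\tfrac12 .$$
For some integer $n$, the set $S_0$ of those $\gamma\in S$ with $\|x_\gamma\|\le n$ and $|F_\gamma|\le n$ is infinite.

Join distinct $\gamma,\delta\in S_0$ by an edge if $\gamma\in F_\delta$ or $\delta\in F_\gamma$. Any $m$ vertices span at most $nm$ edges, so there is no infinite complete subgraph. By Ramsey's theorem, some countably infinite set $A\subset S_0$ spans no edge.

Define $U:\ell_p(A)\to K$ by $Ue_\gamma=x_\gamma$, and $V:K\to\ell_p(A)$ by $Vx=x1_A$. For $\gamma\in A$, the set $A\setminus\{\gamma\}$ misses $F_\gamma$, so
$$\|VUe_\gamma-e_\gamma\|=\|x_\gamma1_{A\setminus\{\gamma\}}\|\le\tfrac12 .$$
By (a), $\|VU-\mathrm{Id}\|\le\frac12$, so $VU$ is invertible by the Neumann series. Therefore $U(VU)^{-1}V$ is a projection on $K$ with range $H=U(\ell_p(A))\simeq\ell_p$ and kernel $K_0=\ker V\supset E$. ∎

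*Proof of Theorem B.* We may assume that $K=\ker Q$ is nonseparable. Let $E\subset K$ be a separable subspace. Take $Z$, $J$ and $D$ as in the proof of Theorem A, choosing $J\subset\Gamma$, and put
$$F=Z\cap\ell_p(J\cup D),\qquad Z'=Z\cap\ell_p(\Gamma\cup D).$$
Both $F$ and $K$ lie in $Z'$ and are complemented in $Z$. Hence they are complemented in $Z'$.

The operator $z\mapsto z1_D$ from $Z'$ to $\ell_p(D)$ has kernel $K$. It is onto: given $d\in\ell_p(D)$, choose $g\in\ell_p(\Gamma)$ with $Qg=qd$, and take $z=d-g$. Thus $Z'=K\oplus G$ with $G\simeq\ell_p(D)$.

Write $K=K_0\oplus H$ as in Lemma 2. Since $D$ is countable, $H\oplus G\simeq\ell_p\simeq H$. So there is an isomorphism $\Theta$ of $Z'=K_0\oplus H\oplus G$ onto $K=K_0\oplus H$ that is the identity on $K_0$. Then $\Theta(F)$ is a separable complemented subspace of $K$ containing $\Theta(E)=E$. ∎

## 4. Complemented subspaces of spaces with the SCP

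We turn an operator into a projection by adding a copy of its range. This device is familiar from the theory of approximation properties, where it is used with Johnson's sums of finite-dimensional spaces [4].

*Proof of Theorem C.* Suppose that $W$ has the SCP and that $\pi$ is a projection of $W$ onto $X$. Given a separable subspace $E\subset X$, take a projection $P$ on $W$ whose range is separable and contains $E$. Then $\pi P|_X$ has separable range and fixes $E$.

Conversely, suppose that $X$ has the SEP. Let $(F_i)_{i\in I}$ list the closed separable subspaces of $X$, each repeated uncountably many times. For $J\subset I$ let $W_J$ be the $\ell_p$-sum of $(F_i)_{i\in J}$. We show that $X\oplus W_I$ has the SCP.

Any separable subspace lies in $E\oplus W_J$ for some separable subspace $E\subset X$ and some countable $J$. Let $T:X\to X$ have separable range and fix $E$. Choose $i\notin J$ with $F_i=\overline{T(X)}$, and note that $E\subset F_i$. Define
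$$a:F_i\to X\oplus F_i,\quad af=(f,f-Tf),$$
$$b:X\oplus F_i\to F_i,\quad b(x,g)=Tx+g .$$
Then $ba=\mathrm{Id}$, so $ab$ is a projection of $X\oplus F_i$ onto the separable space $a(F_i)$. This space contains $ax=(x,0)$ for every $x\in E$. Hence $ab\oplus\mathrm{Id}\oplus0$ is a projection on
$$X\oplus W_I=(X\oplus F_i)\oplus W_J\oplus W_{I\setminus(J\cup\{i\})}$$
whose range is separable and contains $E\oplus W_J$. ∎

## 5. A kernel without the SEP

In this section $p=1$. By (a) and the open mapping theorem, operators from $\ell_1(I)$ lift through surjective operators between Banach spaces. We also use two classical theorems. The idea of combining them comes from the proof of [1, Proposition 3.2].

* **Sobczyk [8].** Every operator from a closed subspace of a separable Banach space into $c_0$ extends to an operator from the whole space into $c_0$.
* **Lindenstrauss [6].** Let $N$ be a closed subspace of a Banach space $W$ with $W/N\simeq L_1(\mu)$, where $\mu$ is a probability measure. Then every operator from $N$ into a dual Banach space $Y^*$ extends to an operator $W\to Y^*$.

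The second statement holds because $N^\perp\simeq L_\infty(\mu)$ is injective, so the restriction map $W^*\to N^*$ has a bounded linear right inverse.

*Proof of Theorem D.* Fix infinite sets $A_\alpha\subset\mathbb N$, $\alpha<\omega_1$, with pairwise finite intersections. Let $X$ be any closed subspace of $\ell_\infty$ containing $c_0$ and all the functions $1_{A_\alpha}$. Let $Q:\ell_1(\Gamma)\to X$ be a surjective operator. We show that $K=\ker Q$ fails the SEP.

This gives both assertions. For the first, take $X=\ell_\infty$. For the second, take the smallest such $X$, a space of the kind studied in [5]. It has density $\aleph_1$ and is therefore a quotient of $\ell_1(\omega_1)$.

Suppose that $K$ has the SEP, and put $M=Q^{-1}(c_0)$.

*Step 1: the operator $Q|_M:M\to c_0$ factors through $\ell_1(J)$ for a countable set $J$.* Lift a surjection $\ell_1\to c_0$ through $Q|_M$, and let $S\subset M$ be the closure of the range of the lifting. Then $S$ is separable and $Q(S)=c_0$, so $M=K+S$. Let $T:K\to K$ have separable range and fix $K\cap S$. The formula
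$$\tau(k+s)=Tk+s\qquad(k\in K,\ s\in S)$$
gives a well-defined linear map $\tau:M\to M$. It is bounded by the open mapping theorem applied to the sum map $K\oplus S\to M$. It has separable range and satisfies $Q\tau=Q|_M$.

Choose a countable $J\subset\Gamma$ with $\tau(M)\subset\ell_1(J)$. By Sobczyk's theorem, the restriction of $Q$ to $M\cap\ell_1(J)$ extends to an operator $\rho:\ell_1(J)\to c_0$. Thus
$$\rho\tau=Q|_M. \tag{1}$$

*Step 2: an operator into $X/c_0$ that does not lift to $X$.* Let $\kappa:X\to X/c_0$ be the quotient map. Let $\mu$ be the uniform product probability on $\{-1,1\}^{\omega_1}$, and let $r_\alpha$ be the coordinate functions, which are orthonormal in $L_2(\mu)$.

By Bessel's inequality and the density of $L_2(\mu)$ in $L_1(\mu)$, the contraction $f\mapsto(\int fr_\alpha\,d\mu)_\alpha$ maps $L_1(\mu)$ into $c_0(\omega_1)$. Since the $A_\alpha$ are infinite with finite pairwise intersections, $e_\alpha\mapsto\kappa1_{A_\alpha}$ defines an isometric embedding of $c_0(\omega_1)$ in $X/c_0$. The composition is an operator $u:L_1(\mu)\to X/c_0$ with
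$$ur_\alpha=\kappa1_{A_\alpha}\ne0\qquad\text{for all }\alpha .$$

Now let $h:L_1(\mu)\to X\subset\ell_\infty$ be any operator. Each of its countably many coordinates restricts to a bounded functional on $L_2(\mu)$, and so vanishes on all but countably many $r_\alpha$. Hence $hr_\alpha=0$ for some $\alpha$, and therefore $\kappa h\ne u$.

*Step 3: the factorization (1) produces a lifting of $u$.* Take a surjective operator $\pi:\ell_1(\Lambda)\to L_1(\mu)$, with kernel $N$. Lift $u\pi$ through $\kappa Q$ to obtain $v:\ell_1(\Lambda)\to\ell_1(\Gamma)$ with $\kappa Qv=u\pi$. Then $v(N)\subset M$. By Lindenstrauss's theorem, $\tau v|_N$ extends to an operator $w:\ell_1(\Lambda)\to\ell_1(J)$.

By (1), the operator $Qv-\rho w$ vanishes on $N$. It therefore equals $h\pi$ for some operator $h:L_1(\mu)\to X$. Since $\rho$ takes values in $c_0$,
$$\kappa h\pi=\kappa Qv=u\pi .$$
Thus $\kappa h=u$, contradicting Step 2. ∎
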